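\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sec}{\mathcal{S}}

\title[Szeg\H{o}-Weinberger type inequalities]{Szeg\H{o}-Weinberger type inequalities for the first $q$ eigenvalues of domains symmetric of order $q$}
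\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0=\mu_1(\Om)<\mu_2(\Om)\le\dots$ be the Neumann eigenvalues of a bounded domain $\Om$. Suppose that $\Om\subset\R^2$ is simply or doubly connected and invariant under the rotation by $2\pi/q$, and let $\Om^*$ be the disk or concentric annulus with the same area and the same area of the hole. We prove that $\mu_k(\Om)\le\mu_k(\Om^*)$ for all $k\le q$. The hole may have any shape, and the eigenfunctions of $\Om^*$ may be radial or have nodal circles. For every $q$, the inequality can fail at $k=q+1$. If further holes are allowed, it holds for $k\le\min\{q,5\}$ and can fail at $k=6$. For star-shaped domains we obtain a range of order $q^2$, which is exact for even $q$. In dimensions $N\ge3$, we show that the volume of the hole cannot replace its inscribed ball, and we prove inequalities for general finite symmetry groups. For the symmetry of order $4$, they extend the known range $k\le N+2$ to the optimal range $k\le 2N$.
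\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the eigenvalues $0=\mu_1(\Om)<\mu_2(\Om)\le\dots$ of the free membrane problem
\begin{equation}\label{EP}\tag{$\mathcal{EP}$}
-\Delta u=\mu u\ \text{ in }\Om,\qquad \frac{\partial u}{\partial n}=0\ \text{ on }\partial\Om,
\end{equation}
understood in the weak sense. Our standing assumption is:
\begin{enumerate}[label={$\mathbf{(A)}$}]
\item\label{A} $\Om\subset\R^N$, $N\ge2$, is bounded, open and connected, and $H^1(\Om)$ embeds compactly into $L^2(\Om)$.
\end{enumerate}
We write $B_t$ for the open ball of radius $t$ about the origin, with $B_0=\overline B_0=\emptyset$. Once a radius $\al\ge0$ has been chosen, we put
\[
\Om^*=B_\be\setminus\overline B_\al,\qquad\text{where $\be$ is determined by } |\Om^*|=|\Om|,
\]
and ask for which $k$ one has
\begin{equation}\label{SW}
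\mu_k(\Om)\le\mu_k(\Om^*).
\end{equation}

For $\al=0$ and $k=2$, this is the theorem of \textsc{Szeg\H{o}} \cite{Sz} and \textsc{Weinberger} \cite{W}. It was recently strengthened to the harmonic mean of $\mu_2,\dots,\mu_{N+1}$ by \textsc{He, Li, \& Tang} \cite{HLT}. Already for $k=3$ the supremum is given by two equal balls \cite{GNP,BH}, so \eqref{SW} needs further hypotheses, and the classical ones are symmetries.

\begin{definition}
A domain is \emph{symmetric of order $q$} if it is invariant under the rotation by $2\pi/q$ about the origin in each coordinate plane. The \emph{holes} of a planar domain $\Om$ are the bounded components of $\R^2\setminus\Om$. If $\Om\subset\R^2$ is symmetric of order $q\ge2$, its \emph{central hole} $K$ is the component of $\R^2\setminus\Om$ containing the origin. We set $K=\emptyset$ if $0\in\Om$.
\end{definition}

For Jordan domains and $\al=0$, \textsc{Hersch} \cite{H} proved \eqref{SW} with $k=3$ when $q\ge3$, and with $k=4$ when $q=4$. See \textsc{Ashbaugh \& Benguria} \cite{AB} and \textsc{Enache \& Philippin} \cite{EP} for related results, and \textsc{Bandle} \cite{Ba} for higher Steklov eigenvalues of symmetric domains.

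Our starting point is the work of \textsc{Anoop, Bobkov, \& Dr\'abek} \cite[Theorem 1.6]{ABD1}, where $B_\al$ is required to lie \emph{inside} a hole of $\Om$. They obtained \eqref{SW} for $k=2$ under the central symmetry or the symmetry of order $2$, for $k\le N+2$ under the symmetry of order $4$, and for $k=5$ in the plane under the symmetry of order $8$. \textsc{Anoop \& Verma} \cite{AV} transferred a part of this to space forms. The widest planar range known to us is in \cite{ABD2}, where \eqref{SW} is proved for $k\le q$ provided that $q$ is a power of $2$, the hole is the disk $B_\al$, and $\al/\be$ is sufficiently close to $1$. The last condition ensures that the relevant eigenfunctions of $\Om^*$ have no nodal circles.

For simply and doubly connected domains, our main result removes all three restrictions.

\begin{theorem}\label{thm:main}
Let $\Om\subset\R^2$ satisfy \ref{A} and be symmetric of order $q\ge2$. Assume that $\Om$ has no holes other than $K$, and let $|B_\al|=|K|$. Then
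\[
\mu_k(\Om)\le\mu_k(\Om^*)\quad\text{for } k=2,\dots,q.
\]
If equality holds for one such $k$, then $\Om=\Om^*$ a.e.
\end{theorem}

In particular, the disk maximizes each of $\mu_2,\dots,\mu_q$ among simply connected domains of given area that are symmetric of order $q$.

To state the remaining results, let $H_l$ be the space of spherical harmonics of degree $l$, and let $\mu_{l,j}$ be the $j$-th eigenvalue of $\Om^*$ with angular dependence in $H_l$ (see Section \ref{sec:spectrum}). The next theorem allows any number of additional holes.

\begin{theorem}\label{thm:holes}
Let $\Om\subset\R^2$ satisfy \ref{A} and be symmetric of order $q\ge2$, and let $|B_\al|\le|K|$. Then
\[
\mu_k(\Om)\le\mu_{\lfloor k/2\rfloor,1}\quad\text{for } k=2,\dots,q,
\]
with equality only if $\Om=\Om^*$ a.e. In particular, \eqref{SW} holds for $k\le\min\{q,5\}$.
\end{theorem}

For star-shaped domains the range is much longer. Put
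\[
k_q=\begin{cases}\#\{k:\mu_k(\Om^*)<\mu_{(q+1)/2,1}\}&\text{if $q$ is odd},\\
\#\{k:\mu_k(\Om^*)\le\mu_{q/2,1}\}-1&\text{if $q$ is even}.\end{cases}
\]
Since $\mu_{l,1}\sim l^2/\be^2$, Weyl's law gives $k_q\sim(1-\al^2/\be^2)q^2/16$ as $q\to\infty$.

\begin{theorem}\label{thm:star}
Let $\Om=\Om_{\rm out}\setminus\overline B_\al\subset\R^2$ satisfy \ref{A} and be symmetric of order $q\ge2$, where $\al\ge0$ and the domain $\Om_{\rm out}\supset\overline B_\al$ is star-shaped with respect to the origin. Then \eqref{SW} holds for all $k\le k_q$.
\end{theorem}

In arbitrary dimension we have the following statement.

\begin{theorem}\label{thm:group}
Let $\Om\subset\R^N$ satisfy \ref{A} and be invariant under a finite group $\Gamma\subset O(N)$, and let $\Om\cap B_\al=\emptyset$. Let $m\ge1$ be such that $H_1,\dots,H_{2m-1}$ contain no nonzero $\Gamma$-invariant function. Put $n=\sum_{l<m}\dim H_l$, and let $d$ be the least dimension of a nonzero $\Gamma$-invariant subspace of $H_m$. Then
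\[
\mu_{n+d}(\Om)\le\mu_{m,1},
\]
with equality only if $\Om=\Om^*$ a.e.
\end{theorem}

\begin{corollary}\label{cor}
Let $\Om$ satisfy \ref{A} and $\Om\cap B_\al=\emptyset$. Then \eqref{SW} holds
\begin{enumerate}[label={\rm(\roman*)}]
\item for $k=2$ if $\Om$ is invariant under a finite group $\Gamma\subset O(N)$ fixing no nonzero vector;
\item for $k\le N+1$ if $\Om$ is invariant under a finite irreducible group $\Gamma\subset O(N)$;
\item for $k\le 2N$ if $\Om$ is symmetric of order $4$;
\item for $k\le9$ if $N=3$ and $\Om$ is invariant under the rotations of an icosahedron. In this case also $\mu_{12}(\Om)\le\mu_{3,1}$.
\end{enumerate}
\end{corollary}

\begin{remark}
The examples in Section \ref{sec:counter} show the following.
\begin{enumerate}[label={\rm(\alph*)}]
\item For every $q$ and $N$, none of the ranges $k\le q$ in Theorem \ref{thm:main} and $k=2$, $k\le N+1$, $k\le2N$ in Corollary \ref{cor} can be enlarged.
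\item If $N\ge3$, the condition $\Om\cap B_\al=\emptyset$ cannot be replaced by equality of the volumes of $B_\al$ and the hole, even for $k=2$.
\item With additional holes, \eqref{SW} can fail at $k=6$, however large $q$ is.
\item If $q$ is even, Theorem \ref{thm:star} fails at $k=k_q+1$ for every $0\le\al<\be$.
\end{enumerate}
\end{remark}

\begin{remark}
Theorem \ref{thm:holes} and Corollary \ref{cor} contain \cite[Theorem 1.6]{ABD1}. The above results also address several questions from \cite[Section 6]{ABD1}. Indices $k\ge6$ (question~1) are covered by Theorem \ref{thm:main}, and the groups of the platonic solids (question~2) by Corollary \ref{cor}. The least order of symmetry that guarantees \eqref{SW} for $k=3,4,5$ in the plane is $q=k$ (question~4). The inscribed ball can be replaced by the measure of the hole if and only if $N=2$ (question~5).
\end{remark}

The proof of Theorem \ref{thm:main} rests on an alternative. Take an eigenfunction of $\Om^*$ with nodal circles. If $\Om$ does not contain the closed annulus spanned by these circles, then some circle cuts $q$ congruent pieces off $\Om$, and they produce $q$ small eigenvalues at once. Otherwise we transplant each nodal domain separately. The outermost one is treated as in \cite{W,ABD1}. The innermost one is harder, because the radial profile first increases and then decreases. We write the profile as a product of two monotone factors. The decreasing factor remains a function of $|x|$, while the increasing factor and the phase are carried by the capacitary potential of the hole for a weight built from the decreasing factor. For the constant weight, this reduces to the conformal transplantation of \textsc{Szeg\H{o}} combined with the area estimate of \textsc{Carleman} \cite{C}; see \cite{MPS} for recent conformal arguments for Aharonov-Bohm eigenvalues. The weighted isoperimetric inequality that we need is of the type found by \textsc{Betta, Brock, Mercaldo, \& Posteraro} \cite{BBMP}. Averaging over a symmetry group and volume-preserving transplantation to star-shaped domains were used, for other eigenvalue bounds, by \textsc{Laugesen \& Siudeja} \cite{LS1,LS2}.

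Section \ref{sec:spectrum} deals with the spectrum of $\Om^*$. The planar theorems are proved in Section \ref{sec:plane}, and Theorem \ref{thm:group} with its corollary in Section \ref{sec:group}. Section \ref{sec:counter} contains the counterexamples and Section \ref{sec:final} some open problems. Two auxiliary lemmas are proved in Appendix \ref{sec:app}.

\section{Spectrum of \texorpdfstring{\eqref{EP}}{(EP)} on radially symmetric domains}\label{sec:spectrum}

Throughout, $r=|x|$ and $L_l=l(l+N-2)$. Separation of variables in $\Om^*$ leads to the equation
\begin{equation}\label{ode}
(r^{N-1}v')'=r^{N-1}p(r)v,\qquad p(r)=\frac{L_l}{r^2}-\la,
\end{equation}
with $v'(\al)=v'(\be)=0$. For $\al=0$, the first condition is replaced by boundedness. The eigenvalues $\la=\mu_{l,j}$, $j\ge1$, increase strictly in $l$ and in $j$, and the $j$-th eigenfunction has $j-1$ zeros in $(\al,\be)$. Counted $\dim H_l$ times each, they form the spectrum of $\Om^*$. By \cite[Corollary 2.4]{ABD1},
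\begin{equation}\label{order}
\mu_k(\Om^*)=\mu_{1,1}\ \text{ for } 2\le k\le N+1,\qquad
\mu_k(\Om^*)=\mu_{2,1}\ \text{ for } N+2\le k\le \tfrac{N(N+3)}2 .
\end{equation}

If $\la>0$, then $p$ is nonincreasing and has at most one zero. Hence, on an interval where $v>0$, the function $r^{N-1}v'$ first strictly increases and then strictly decreases (one of the two stages may be absent). We call this property \emph{unimodality}.

The first lemma is a variant of \cite[Proposition 2.8]{ABD1} and \cite[Section 2]{ABD2}.

\begin{lemma}\label{lem:out}
Let $0\le a<\be$ and $\la>0$. Let $v$ be a bounded positive solution of \eqref{ode} in $(a,\be)$ with $v'(\be)=0$, and with $v(a)v'(a)=0$ if $a>0$. Then $v'>0$ in $(a,\be)$. Moreover, put $V(r)=v(\min\{r,\be\})$. If $U\subset\R^N\setminus B_a$ is bounded and measurable and $|U|\ge|B_\be\setminus B_a|$, then
\[
\int_U\big(V'^2+pV^2\big)\,dx\le0,
\]
with equality only if $U=B_\be\setminus B_a$ a.e.
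\end{lemma}

\begin{proof}
The function $r^{N-1}v'$ is nonnegative at $a$ and zero at $\be$. By unimodality, $v'>0$ in $(a,\be)$ and $p(\be)<0$. Let $E=V'^2+pV^2$ and $e=p(\be)v(\be)^2<0$. Then $E\ge p(\be)v^2>e$ in $(a,\be)$, and $E\le e$ for $r\ge\be$. Integration by parts shows that $E$ has zero integral over $A=B_\be\setminus B_a$. Therefore
\[
\int_UE\,dx=\int_{U\setminus A}(E-e)\,dx-\int_{A\setminus U}(E-e)\,dx+e\,(|U|-|A|).
\]
All three terms are nonpositive, and they all vanish only if $U=A$ a.e.
\end{proof}

The next two lemmas concern the innermost nodal interval.

\begin{lemma}\label{lem:in}
Let $l=0$ and $\la>0$. Let $v$ solve \eqref{ode}, be positive in $[\al,t)$, and satisfy $v'(\al)=v(t)=0$. Put $W(r)=v(\max\{r,\al\})$. If $U\subset B_t$ is measurable and $|U|\ge|B_t\setminus B_\al|$, then $\int_U(W'^2-\la W^2)\,dx\le0$.
\end{lemma}

\begin{proof}
The function $v$ decreases. Normalize $v(\al)=1$. Then $S=W'^2+\la(1-W^2)$ is nonnegative and vanishes in $B_\al$. Hence $\int_US\,dx\le\int_{B_t\setminus B_\al}S\,dx=\la|B_t\setminus B_\al|\le\la|U|$.
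\end{proof}

\begin{lemma}\label{lem:weight}
Let $N=2$, $\la=1$, $l\ge1$ and $\al>0$. Let $v$ solve \eqref{ode}, be positive in $[\al,\rho)$, and satisfy $v'(\al)=v(\rho)=0$. Then there is $r_0\in[\al,\rho)$ such that $r_0\ge l$, $v'(r_0)=0$, and $v$ increases on $[\al,r_0]$ and decreases on $[r_0,\rho]$. Normalize $v(r_0)=1$ and put $G(r)=v(\max\{r,r_0\})$. If $U\subset B_b$, $b<\rho$, is a set of finite perimeter and $|U|=\pi t^2$, then
\begin{equation}\label{iso}
\int_{\partial^*U}\frac{d\ell}{G(r)}\ge\frac{2\pi t}{G(t)} .
\end{equation}
\end{lemma}

The proof is given in Appendix \ref{sec:app}. For $G\equiv1$, \eqref{iso} is the usual isoperimetric inequality.

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:holes} and \ref{thm:star}}\label{sec:plane}

In this section $N=2$, $(r,\theta)$ are polar coordinates, and $R$ is the rotation by $2\pi/q$.

\subsection{Preliminaries}
We use the following observation several times.
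\begin{enumerate}[label={\rm(W)}]
\item\label{W} If a domain $U\not\ni0$ is invariant under a nontrivial power of $R$, then it contains a closed curve with nonzero winding number about the origin.
\end{enumerate}
Indeed, join a point to its image by a path in $U$. The increment of $\theta$ along this path is nonzero, and the rotated copies of the path form the required curve. In particular, $K$ is compact, and a simply connected symmetric domain contains the origin. The hole of a doubly connected symmetric domain is central, since otherwise \ref{W} would fail for a thin neighbourhood of it.

For $l\in\Z$, let
\[
\Sec_l=\{u\in H^1(\Om;\mathbb C):\ u\circ R=e^{2\pi il/q}u\}.
\]
This space depends only on $l$ modulo $q$, and $H^1(\Om;\mathbb C)=\Sec_0\oplus\dots\oplus\Sec_{q-1}$, orthogonally in both $L^2$ and $H^1$. So the spectrum of $\Om$ is the union of the spectra $\nu_{l,1}\le\nu_{l,2}\le\dots$ of the $q$ classes. Complex conjugation gives $\nu_{-l,j}=\nu_{l,j}$. Put
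\[
\Q_\la(u)=\int_\Om\big(|\nabla u|^2-\la|u|^2\big)\,dx .
\]
If $\Q_\la\le0$ on a $j$-dimensional subspace of $\Sec_l$, then $\nu_{l,j}\le\la$ by the minimax principle. In case of equality the subspace contains an eigenfunction of \eqref{EP} with eigenvalue $\la$, namely a nonzero element orthogonal to the first $j-1$ eigenfunctions of the class. The same holds for $H^1(\Om)$ and $\mu_j(\Om)$. Recall also that eigenfunctions are real analytic in $\Om$.

\subsection{Polar coordinates adapted to the hole}

\begin{proposition}\label{prop:coord}
Let $D\subset\R^2$ be a bounded domain, symmetric of order $q\ge2$, whose central hole $K$ satisfies $|K|\ge\pi\al^2>0$. Define $b$ by $\pi b^2=\pi\al^2+|D|$. Assume either that $G\equiv1$, or that $G$ is as in Lemma \ref{lem:weight}, $b<\rho$ and $D\cup K=B_b$. Then there are $c\in[\al,b)$, a function $s\in H^1_{\rm loc}(\R^2)\cap C^1(D)$ with values in $[c,b]$ and equal to $c$ a.e.\ on $K$, and a $C^1$-map $\Theta:D\to\R/2\pi\Z$, such that
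\begin{enumerate}[label={\rm(\roman*)}]
\item $s\circ R=s$ and $\Theta\circ R=\Theta+2\pi/q$;
\item $G(s)^2|\nabla s|=s\,G(r)^2|\nabla\Theta|$ in $D$;
\item $\displaystyle\int_Df(s)\,G(r)^2|\nabla\Theta|^2\,dx=2\pi\int_c^bf(t)\,G(t)^2\,\frac{dt}t$ for continuous $f$;
\item $\displaystyle\int_Df(s)\,dx\le\int_{B_b\setminus B_\al}f(r)\,dx$ for continuous nonincreasing $f$.
\end{enumerate}
If $G\equiv1$, then $se^{i\Theta}$ is holomorphic in $D$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the potential.} Let $X$ be the closure in $H^1(\R^2)$ of the compactly supported Lipschitz functions that are locally constant near $\R^2\setminus D$. Every $\varphi\in X$ vanishes a.e.\ on the unbounded component of $\R^2\setminus D$, has zero gradient a.e.\ outside $D$, and equals a constant $\varphi_K$ a.e.\ on $K$. The functional $\varphi\mapsto\varphi_K$ is bounded because $|K|>0$. By the Poincar\'e inequality and the Riesz theorem, there is a unique $\psi\in X$ with
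\begin{equation}\label{psi}
\int_DG(r)^{-2}\,\nabla\psi\cdot\nabla\varphi\,dx=2\pi\varphi_K\qquad\text{for all }\varphi\in X .
\end{equation}
Uniqueness gives $\psi\circ R=\psi$, and interior regularity gives $\psi\in C^1(D)$. Put $T=\psi_K\ge0$. For bounded continuous $f$, the function $\varphi=\int_0^\psi f$ belongs to $X$, so
\begin{equation}\label{push}
\int_Df(\psi)\,G(r)^{-2}|\nabla\psi|^2\,dx=2\pi\int_0^Tf(\tau)\,d\tau .
\end{equation}
This identity extends to bounded Borel $f$. It shows that $\nabla\psi=0$ a.e.\ where $\psi\notin[0,T]$, and hence $0\le\psi\le T$.

\textbf{Step 2: the angle.} Let $\eta=G(r)^{-2}(\partial_2\psi\,dx_1-\partial_1\psi\,dx_2)$, and let $\gamma$ be a closed polygonal curve in $D$. Small mollifications of the winding number $x\mapsto\operatorname{ind}(\gamma,x)$ belong to $X$ and equal $\operatorname{ind}(\gamma,0)$ on $K$. Inserting them into \eqref{psi} and passing to the limit, we get
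\[
\oint_\gamma\eta=2\pi\operatorname{ind}(\gamma,0)=\oint_\gamma d\theta .
\]
By \ref{W}, $\eta\not\equiv0$, so $T>0$. Moreover, $\eta-d\theta=d\zeta$ for some $\zeta\in C^1(D)$. Since $d\zeta$ is $R$-invariant, $\zeta\circ R-\zeta$ is constant, and the constant is zero because $R^q$ is the identity. We put $\Theta=\theta+\zeta$. Then $|\nabla\Theta|=G(r)^{-2}|\nabla\psi|$.

\textbf{Step 3: areas of level sets.} For $0<\tau<T$, define the nonincreasing function $a(\tau)\in[\al,b]$ by
\[
\pi a(\tau)^2=\pi\al^2+|D\cap\{\psi>\tau\}| .
\]
The set $\{\psi>\tau\}\subset\R^2$ contains $K$ a.e., so its area is at least $\pi a(\tau)^2$. Since $t/G(t)$ increases, \eqref{iso} shows that its weighted perimeter $\Pi(\tau)$ is at least $2\pi a/G(a)$ for a.e.\ $\tau$. By the coarea formula, the Cauchy-Schwarz inequality and \eqref{push},
\[
\int_\tau^{\tau+h}\Pi=\int_{D\cap\{\tau<\psi\le\tau+h\}}\frac{|\nabla\psi|}{G(r)}\,dx
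\le(2\pi h)^{1/2}\big(\pi a(\tau)^2-\pi a(\tau+h)^2\big)^{1/2}.
\]
Dividing by $h$ and letting $h\to0$, we obtain $-a'G(a)^2/a\ge1$ a.e. Let $\Psi(t)=\int_t^bG(y)^2\,dy/y$. The function $\Psi(a(\tau))$ is nonnegative and nondecreasing, and its derivative is at least $1$ a.e. Hence $\Psi(a(\tau))\ge\tau$, and in particular $T\le\Psi(\al)$.

We may therefore define $s=\Psi^{-1}(\psi)$ and $c=\Psi^{-1}(T)\in[\al,b)$. Assertions (i) and (ii) are immediate, and (iii) is \eqref{push}. For $c<t<b$ we have $\{s<t\}=\{\psi>\Psi(t)\}$ and $a(\Psi(t))\le t$. Thus
\[
|D\cap\{s<t\}|\le\pi(t^2-\al^2)\qquad\text{for all }t\in[\al,b],
\]
and (iv) follows from the layer cake formula. If $G\equiv1$, then $\log s=\log b-\psi$ and $\Theta$ satisfy the Cauchy-Riemann equations.
\end{proof}

\subsection{Proof of Theorem \ref{thm:holes}}

\begin{proposition}\label{prop:first}
Under the assumptions of Theorem \ref{thm:holes}, $\nu_{l,1}\le\mu_{l,1}$ for all $l\ge1$, with equality only if $\Om=\Om^*$ a.e.
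\end{proposition}

\begin{proof}
Let $v$ be the positive eigenfunction for $\la=\mu_{l,1}$. It increases by Lemma \ref{lem:out}. If $\al=0$, the claim follows from the same lemma, applied with $U=\Om$ to the trial function $V(r)e^{il\theta}$.

Let $\al>0$. Apply Proposition \ref{prop:coord} with $D=\Om$ and $G\equiv1$, so that $b=\be$, and put $u=v(s)e^{il\Theta}$. By (ii), (iii), and (iv) with $f=-v^2$,
\[
\int_\Om|\nabla u|^2dx=2\pi\int_c^\be\Big(v'^2+\frac{l^2}{t^2}v^2\Big)t\,dt\le\la\int_{\Om^*}v^2dx\le\la\int_\Om|u|^2dx .
\]
By (i), $u\in\Sec_l$, and so $\nu_{l,1}\le\la$.

If equality holds, then $-\Delta u=\la u$. On the other hand, $u$ is the composition of the eigenfunction $v(r)e^{il\theta}$ with the nonconstant holomorphic map $F=se^{i\Theta}:\Om\to\Om^*$, so $-\Delta u=\la|F'|^2u$. Hence $|F'|\equiv1$. As $F$ commutes with $R$, it is a rotation about the origin. Thus $\Om\subset\Om^*$, and the two sets have equal areas.
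\end{proof}

Let $2\le k\le q$. The integers $l$ with $|l|\le\lfloor k/2\rfloor$ represent at least $k$ different classes modulo $q$. Since $\nu_{0,1}=0$, Proposition \ref{prop:first} shows that each of these classes has an eigenvalue not exceeding $\mu_{\lfloor k/2\rfloor,1}$, and strictly below it unless $\Om=\Om^*$ a.e. Together with \eqref{order}, this proves Theorem \ref{thm:holes}.

\subsection{The innermost nodal domain}
In this subsection and the next, $\Om$ and $\al$ are as in Theorem \ref{thm:main}. We fix $l\ge0$ and $j\ge2$, and let $v$ be an eigenfunction of \eqref{ode} for $\la=\mu_{l,j}$, with zeros $\rho_1<\dots<\rho_{j-1}$ in $(\al,\be)$.

\begin{proposition}\label{prop:inner}
Let $\rho=\rho_1$ and assume that $\partial B_\rho\subset\Om$. Then there is a nonzero $u\in\Sec_l$ which vanishes outside $B_\rho$ and satisfies $\Q_\la(u)\le0$.
\end{proposition}

\begin{proof}
We have $K\subset B_\rho$ and $\Om\cap B_\rho=B_\rho\setminus K$. If $\al=0$, take $u=v(r)e^{il\theta}$ in $B_\rho\setminus K$. If $l=0$, take $u=W(r)$ from Lemma \ref{lem:in}.

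Let $\al>0$ and $l\ge1$. After a dilation, $\la=1$. Let $r_0$ and $G$ be as in Lemma \ref{lem:weight}, and put $g(t)=v(\min\{t,r_0\})$. Thus $v=Gg$ on $[\al,\rho]$, where $G\le1$ is nonincreasing and $g\le1$ is nondecreasing. The function $G$ is of class $C^{1,1}$, and
\[
P:=G(\Delta G+G)=\begin{cases}1&\text{for }r<r_0,\\ l^2G^2/r^2&\text{for }r>r_0.\end{cases}
\]
Since $r_0\ge l$, we have $0\le P\le1$.

Choose $b\in(r_0,\rho)$ with $K\subset B_b$. The set $D=B_b\setminus K=\Om\cap B_b$ is connected, because $\Om$ is connected and contains $\partial B_b$. Let $s$ and $\Theta$ be given by Proposition \ref{prop:coord}. Put $\ep=G(b)$, $G_\ep=G(r)-\ep$, $w=g(s)$, and
\[
u_\ep=G_\ep\,w\,e^{il\Theta}\ \text{ in }D,\qquad u_\ep=0\ \text{ in }\Om\setminus D .
\]
Then $u_\ep\in\Sec_l$. As $G_\ep$ vanishes on $\partial B_b$, integration by parts gives
\[
\int_{B_b}\big(|\nabla(G_\ep w)|^2-G_\ep^2w^2\big)dx=\int_DG_\ep^2|\nabla w|^2dx-\int_{B_b}G_\ep(\Delta G+G_\ep)\,w^2dx .
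\]
The integrand on the left is at least $-w^2$ on $K$, and $G_\ep(\Delta G+G_\ep)=P+O(\ep)$ uniformly. Consequently, $\Q_1(u_\ep)\le I_1+I_2+O(\ep)$, where
\[
I_1=\int_DG(r)^2\big(|\nabla w|^2+l^2w^2|\nabla\Theta|^2\big)dx,\qquad
I_2=\int_Kw^2dx-\int_{B_b}Pw^2dx .
\]
We claim that $I_1\le J$ and $I_2\le-J$, where
\[
J=\int_{B_{r_0}\setminus B_\al}v^2\,dx+\int_{B_b\setminus B_{r_0}}P\,dx .
\]

If $g'(s)\ne0$, then $s<r_0$ and $G(s)=1$. Hence (ii) and $G\le1$ give $|\nabla w|\le s\,g'(s)|\nabla\Theta|$ in $D$. By (iii) and $c\ge\al$,
\[
I_1\le2\pi\int_\al^b\big(t^2g'^2+l^2g^2\big)G^2\,\frac{dt}t
=2\pi\int_\al^{r_0}\Big(v'^2+\frac{l^2}{t^2}v^2\Big)t\,dt+\int_{B_b\setminus B_{r_0}}P\,dx=J .
\]
The last equality uses \eqref{ode} and $v'(\al)=v'(r_0)=0$.

Next, using first $P\le1$ and $w\le1$, and then $|K|=\pi\al^2$ and (iv) with $f=1-g^2$, we find
\begin{align*}
I_2&=\int_Kw^2dx+\int_{B_b}P(1-w^2)\,dx-\int_{B_b}P\,dx
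\le|K|+\int_D(1-w^2)\,dx-\int_{B_b}P\,dx\\
&\le\pi\al^2+\int_{B_{r_0}\setminus B_\al}(1-v^2)\,dx-\pi r_0^2-\int_{B_b\setminus B_{r_0}}P\,dx=-J .
\end{align*}

Thus $\Q_1(u_\ep)\le O(\ep)$. Now let $b\to\rho$, so that $\ep\to0$. Since $v(\al)G_\ep\le|u_\ep|\le1$ in $D$, the functions $u_\ep$ are bounded in $H^1(\Om)$ and bounded away from zero in $L^2(\Om)$. By \ref{A}, any weak limit point $u$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $Z=\{\rho_1\le|x|\le\rho_{j-1}\}$. We treat the cases $Z\subset\Om$ and $Z\not\subset\Om$ separately.

\begin{proposition}\label{prop:contain}
If $Z\subset\Om$, then $\nu_{l,j}\le\mu_{l,j}$, with equality only if $\Om=\Om^*$ a.e.
\end{proposition}

\begin{proof}
Let $u_1$ be given by Proposition \ref{prop:inner}. For $1<i<j$, let $u_i=v(r)e^{il\theta}$ in the ring $\rho_{i-1}<r<\rho_i$ and $u_i=0$ elsewhere, so that $\Q_\la(u_i)=0$. Let $u_j=v(\min\{r,\be\})e^{il\theta}$ in $U=\Om\setminus\overline B_{\rho_{j-1}}$ and $u_j=0$ elsewhere. Since $\Om\cap B_{\rho_{j-1}}=B_{\rho_{j-1}}\setminus K$, we have $|U|=|B_\be\setminus B_{\rho_{j-1}}|$, and Lemma \ref{lem:out} gives $\Q_\la(u_j)\le0$. These $j$ elements of $\Sec_l$ have essentially disjoint supports, so $\nu_{l,j}\le\la$.

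Suppose that equality holds. Then some $u=\sum c_iu_i$ is an eigenfunction with eigenvalue $\la$. By analyticity, all $c_i$ are nonzero, and we take $c_j=1$. It follows that $\Q_\la(u_j)=0$, so $\Om\subset B_\be$ by Lemma \ref{lem:out}. If $\al=0$, we are done. If $\al>0$ and $l=0$, then $u$ is a nonzero constant on the open set $\Om\cap B_\al$. This set must then be empty, and we are done again.

Let $\al>0$ and $l\ge1$, and continue $v$ to $(0,\infty)$ as a solution of \eqref{ode}. By analyticity, $u=v(r)e^{il\theta}$ in all of $\Om$. Test the weak form of \eqref{EP} with $\varphi\bar u$, where $\varphi\in C_c^\infty(\R^2\setminus\{0\})$ is real, and take imaginary parts. This gives
\[
\int_\Om\frac{v(r)^2}{r^2}\,\partial_\theta\varphi\,dx=0 .
\]
Hence the indicator function of $\Om$ is a.e.\ independent of $\theta$. As $\Om$ is open and connected, it coincides a.e.\ with an annulus. The outer radius is $\be$, and comparing areas shows that the inner radius is $\al$.
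\end{proof}

\begin{proposition}\label{prop:cut}
If $Z\not\subset\Om$, then $\mu_q(\Om)<\mu_{l,j}$.
\end{proposition}

\begin{proof}
Let $K_\infty$ be the unbounded component of $\R^2\setminus\Om$. The plane is the disjoint union of $\Om$, $K$ and $K_\infty$, so $\partial B_t$ meets $K$ or $K_\infty$ for some $t\in[\rho_1,\rho_{j-1}]$. Put
\[
\delta=|K\setminus B_t|-|K_\infty\cap B_t|=|\Om\cap B_t|-|B_t\setminus B_\al|=|B_\be\setminus B_t|-|\Om\setminus B_t| .
\]
Considering the cases $\delta<0$, $\delta>0$ and $\delta=0$, we see that one of the following holds:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\delta\le0$ and $K_\infty$ meets $\overline B_t$. We then put $U=\Om\setminus\overline B_t$.
\item $\delta\ge0$ and $K\not\subset B_t$. We then put $U=\Om\cap B_t$.
\end{enumerate}

Consider the first eigenvalues of \eqref{ode} with angular index $0$ on $(t,\be)$ and on $(\al,t)$, with the Dirichlet condition at $t$ and the Neumann condition at the other end. Both are at most $\la=\mu_{l,j}$, as the restrictions of $v$ to its last and first nodal intervals show. Apply Lemma \ref{lem:out} in case (a), or Lemma \ref{lem:in} in case (b), to the corresponding eigenfunction. We obtain a radial Lipschitz function $w$, positive in $U$ and zero on $\partial B_t$, with
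\[
\int_U\big(|\nabla w|^2-\la w^2\big)dx\le0 .
\]

The set $\overline B_t\cup K_\infty$ in case (a), and the set $K\cup(\R^2\setminus B_t)$ in case (b), is connected, unbounded, disjoint from $U$, and contains the origin. So every closed curve in $U$ has winding number zero about the origin. By \ref{W}, no component of $U$ is fixed by a nontrivial power of $R$. Choosing one component from each orbit, we write $U$ as a disjoint union of open sets $U_0,RU_0,\dots,R^{q-1}U_0$. The restrictions of $w$ to these $q$ sets, extended by zero, belong to $H^1(\Om)$, and $\Q_\la\le0$ on their span. Hence $\mu_q(\Om)\le\la$.

Since $\Om$ is connected and $U$ is not, $\Om$ meets $\partial B_t$, and so $\Om\setminus U$ has interior points. Thus the span contains no eigenfunction, and the inequality is strict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $2\le k\le q$ and $\mu=\mu_k(\Om^*)$. The eigenvalues of $\Om^*$ are the numbers $\mu_{|l|,j}$ with $l\in\Z$ and $j\ge1$. Choose a set $I$ of $k$ pairs $(l,j)$ which gives the first $k$ of them. If $(l,j)\in I$, then strict monotonicity implies that $(l,j')\in I$ for $j'<j$ and that $(l',1)\in I$ for $|l'|<|l|$. Hence the indices $l$ occurring in $I$ are at most $q$ consecutive integers, and they are distinct modulo $q$.

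If Proposition \ref{prop:cut} applies to $(|l|,j)$ for some $(l,j)\in I$ with $j\ge2$, then $\mu_k(\Om)\le\mu_q(\Om)<\mu$. Otherwise, Propositions \ref{prop:first} and \ref{prop:contain} and the equality $\nu_{0,1}=0$ give $\nu_{l,j}\le\mu$ for all $(l,j)\in I$. All these inequalities are strict unless $\Om=\Om^*$ a.e. Since the numbers $\nu_{l,j}$, $(l,j)\in I$, are $k$ different members of the spectrum of $\Om$, the theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:star}}
Let $\phi(r)\in[0,1]$ be the fraction of the circle $\partial B_r$ that lies in $\Om_{\rm out}$, and put
\[
\sigma(r)=\Big(2\int_0^r\phi(t)\,t\,dt\Big)^{1/2}.
\]
Then $\sigma(r)=r$ for $r\le\al$, and $\int_\Om f(\sigma(r))\,dx=\int_{\Om^*}f(r)\,dx$ for every continuous $f$. Star-shapedness implies that $\phi$ is nonincreasing, so $\phi r^2\le\sigma^2\le r^2$. Therefore
\[
0\le\sigma'=\frac{\phi r}{\sigma}\le\frac\sigma r\le1 .
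\]
It follows that the transplantation $f(r)e^{il\theta}\mapsto f(\sigma(r))e^{il\theta}\in\Sec_l$ from $\Om^*$ to $\Om$ preserves the $L^2$-norm and does not increase the Dirichlet integral. Hence $\nu_{l,j}\le\mu_{|l|,j}$ for all $l$ and $j$. By the definition of $k_q$, the first $k_q$ eigenvalues of $\Om^*$ can be represented by pairs $(l,j)$ with $-q/2<l\le q/2$. These indices $l$ are distinct modulo $q$, which completes the proof.

\section{Proofs of Theorem \ref{thm:group} and Corollary \ref{cor}}\label{sec:group}

\begin{proof}[Proof of Theorem \ref{thm:group}]
Write $x=r\omega$, and let $\langle\cdot\rangle$ be the mean over $S^{N-1}$. On the sphere, a polynomial $h$ of degree at most $2m-1$ is a sum of harmonics of degree at most $2m-1$. By assumption, its average over $\Gamma$ is therefore the constant $\langle h\rangle$. Since $\Om$ is invariant,
\begin{equation}\label{avg}
\int_\Om f(r)h(\omega)\,dx=\langle h\rangle\int_\Om f(r)\,dx\qquad\text{for every radial } f\in L^1(\Om).
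\end{equation}
Let $\la=\mu_{m,1}$, let $v$ be the corresponding positive eigenfunction, and let $V(r)=v(\min\{r,\be\})$. By Lemma \ref{lem:out}, the numbers
\[
I_l=\int_\Om\Big(V'^2+\Big(\frac{L_l}{r^2}-\la\Big)V^2\Big)dx
\]
satisfy $I_0<\dots<I_m\le0$, and $I_m<0$ unless $\Om=\Om^*$ a.e. On functions $V(r)Y(\omega)$, the form $\Q_\la$ is given by
\[
\mathcal B(Y,Y')=\int_\Om\Big((V'^2-\la V^2)\,YY'+\frac{V^2}{r^2}\,\nabla_SY\cdot\nabla_SY'\Big)dx ,
\]
where $\nabla_S$ is the spherical gradient. For $Y\in H_l$ and $Y'\in H_{l'}$, both $YY'$ and $\nabla_SY\cdot\nabla_SY'$ are restrictions of polynomials of degree at most $l+l'$. Hence \eqref{avg} gives
\[
\mathcal B(Y,Y')=I_l\,\langle YY'\rangle\qquad\text{whenever } l<m,\ l'\le m .
\]
If $\{Y_i\}$ is a basis of $H_m$ with $\langle Y_iY_j\rangle=\delta_{ij}$, then $\sum Y_i^2=\dim H_m$ and $\sum|\nabla_SY_i|^2=L_m\dim H_m$. So the trace of $\mathcal B$ on $H_m$ equals $I_m\dim H_m$, and its least eigenvalue on $H_m$ is at most $I_m$. The corresponding eigenspace $E$ is $\Gamma$-invariant, and hence $\dim E\ge d$. We conclude that $\mathcal B(Y,Y)\le I_m\langle Y^2\rangle$ on $H_0\oplus\dots\oplus H_{m-1}\oplus E$. This space has dimension at least $n+d$, and the minimax principle completes the proof.
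\end{proof}

\begin{lemma}\label{lem:cube}
Let $N\ge3$, and let $\Gamma$ be generated by the quarter turns in the coordinate planes. Then $\Gamma$ is irreducible, $H_1,H_2,H_3$ contain no nonzero invariant function, and every nonzero invariant subspace of $H_2$ has dimension at least $N-1$.
\end{lemma}

The proof is in Appendix \ref{sec:app}.

\begin{proof}[Proof of Corollary \ref{cor}]
We combine Theorem \ref{thm:group} with \eqref{order}. Assertions (i) and (ii) are the case $m=1$. For $N=2$, (iii) follows from Theorem \ref{thm:holes}. For $N\ge3$, it follows from (ii) and the case $m=2$, in which $n=N+1$ and $d\ge N-1$ by Lemma \ref{lem:cube}. The icosahedral group has no invariant harmonics of degrees $1,\dots,5$, it acts irreducibly on $H_1$ and $H_2$, and its nontrivial irreducible representations have dimension at least $3$. So (iv) follows by taking $m=1,2,3$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

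We need an elementary Hardy inequality. If $w>0$ and $w'\le-w/2$ on $[t_0,t_1]$, then $(wf^2)'\le-\frac14wf^2+4wf'^2$, and so
\begin{equation}\label{hardy}
w(t_1)f(t_1)^2+\frac14\int_{t_0}^{t_1}wf^2\,dt\le w(t_0)f(t_0)^2+4\int_{t_0}^{t_1}wf'^2\,dt .
\end{equation}
We also note that, for $\al>0$, trial functions independent of $r$ give
\begin{equation}\label{sphere}
\mu_k(\Om^*)\le\al^{-2}\mu_k(S^{N-1}).
\end{equation}

\subsection{Indices beyond the size of an orbit}

\begin{proposition}\label{prop:orbit}
Let $O\subset S^{N-1}$ consist of $n$ points, and let
\[
\Om_c=\big\{r\omega:\ 1<r<1+c^{-1}e^{-c\operatorname{dist}(\omega,O)}\big\},
\]
where the distance is geodesic. Then $\mu_{n+1}(\Om_c)\to\infty$ as $c\to\infty$.
\end{proposition}

\begin{proof}
Cut $\Om_c$ into the $n$ pieces lying over the Voronoi cells $C_z$, $z\in O$. It suffices to show that, after dilation by $c$, each piece satisfies the Poincar\'e inequality with a constant independent of $c$. The dilated piece is the image of $M=cC_z\times(0,1)$ under the map
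\[
(y,\tau)\mapsto y+\tau e^{-t(y)}\,y/|y|,
\]
where $t(y)$ is the distance from $cz$ on the sphere of radius $c$. Uniformly in $c\ge1$, this map has a bounded differential and a Jacobian comparable to $e^{-t}$. So it is enough to prove, with $C$ independent of $c$, that
\begin{equation}\label{wP}
\inf_{a\in\R}\int_M(u-a)^2e^{-t}\le C\int_M|\nabla u|^2e^{-t}.
\end{equation}
For large $c$, the core $\{t<2N\}\times(0,1)$ lies in $M$ and is uniformly bi-Lipschitz equivalent to a fixed cylinder. Let $a$ be the mean of $u$ over the core. Then the right-hand side of \eqref{wP} controls $u-a$ in $L^2$ of the core and in $L^2$ of $\{t=2N\}\times(0,1)$. The rest of $M$ is swept out by geodesic rays from $cz$, along which the weighted volume density is $w(t)=e^{-t}(c\sin(t/c))^{N-2}$. For $t\ge2N$ we have $w'/w\le-1+(N-2)/t\le-1/2$. Applying \eqref{hardy} on each ray, we get \eqref{wP}.
\end{proof}

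The domain $\Om_c$ is Lipschitz, its only hole is $\overline B_1$, and it has all the symmetries of $O$. By \eqref{sphere}, the inequality \eqref{SW} with $\al=1$ and $k=n+1$ fails for large $c$. Taking for $O$ the vertices of a regular $q$-gon (two antipodal points if $q=2$) shows that the range in Theorem \ref{thm:main} is optimal. Two antipodal points, the vertices of a regular simplex, and the set $\{\pm e_1,\dots,\pm e_N\}$ do the same for Corollary \ref{cor} (i), (ii) and (iii), respectively.

\subsection{The volume of the hole for \texorpdfstring{$N\ge3$}{N at least 3}}
Take a smooth body $K_L\ni0$, invariant under all permutations and sign changes of the coordinates, whose boundary $\Sigma_L$ consists of
\begin{itemize}
\item a fixed central part, which is a sphere with $2N$ disks removed, smoothly flared at the openings;
\item $2N$ cylinders $S^{N-2}\times[0,L]$ along the semi-axes;
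\item $2N$ translated copies of fixed caps.
\end{itemize}
The central part is connected because $N\ge3$. Let $t(y)$ be $0$ on the central part, the axial coordinate on the cylinders, and $L$ on the caps. With $\nu$ the outer normal and $\ep>0$ small and fixed, put
\[
\Om_L=\{y+\tau\ep e^{-t(y)}\nu(y):\ y\in\Sigma_L,\ 0<\tau<1\}.
\]
This Lipschitz domain is homeomorphic to a shell, centrally symmetric, and symmetric of order $4$.

As above, a lower bound for $\mu_2(\Om_L)$ independent of $L$ follows from \eqref{wP} on $M=\Sigma_L\times(0,1)$. Let $a$ be the mean of $u$ over the central part of $M$. The Poincar\'e and trace inequalities control $u-a$ there and at the bases of the cylinders. Then \eqref{hardy} with $w=e^{-t}$ controls $u-a$ on the cylinders and, with the weight $e^{-L}$, at their far ends. Finally, on each cap the $L^2$-norm is controlled by the gradient and the boundary values. This proves \eqref{wP}, and so $\inf_L\mu_2(\Om_L)>0$.

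If $|B_\al|=|K_L|$, then $\al\to\infty$ as $L\to\infty$, and $\mu_k(\Om_L^*)\to0$ for each $k$ by \eqref{sphere}. Thus \eqref{SW} fails for any given $k\ge2$ once $L$ is large.

\subsection{Additional holes and \texorpdfstring{$k=6$}{k=6}}
Let $N=2$ and $A=\{a<r<\sqrt{1+a^2}\}$. In the variable $y=r^2-a^2\in(0,1)$, the radial problem in $A$ reads $-(4(y+a^2)v')'=\mu v$. So its eigenvalue $\mu_{0,2}$ strictly increases with $a$. In the unit disk, $\mu_6=\mu_{0,2}\approx14.68$, while $\mu_{3,1}\approx17.65$. The eigenvalues are continuous as $a\to0$ (see \cite[Remark 2.2]{ABD1}). Hence $\mu_6(A)>\mu_6(B_1)$ for small $a>0$.

Given $q\ge2$, let $S_\ep$ be the part of $\overline B_a$ within distance less than $\ep$ of the rays $\theta=2\pi i/q$, $i=1,\dots,q$, and let $\Om_\ep=A\cup S_\ep$. This domain is symmetric of order $q$ and contains the origin. So $\Om_\ep^*$ is a disk, whose radius tends to $1$ as $\ep\to0$.

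In the span of the first six eigenfunctions of $\Om_\ep$, choose $u\ne0$ whose restriction to $A$ is orthogonal to the first five eigenfunctions of $A$. Integrating along each spoke and using the trace embedding $H^1(A)\subset L^4(\partial B_a)$, we get
\[
\int_{S_\ep}u^2dx\le C_qa^2\int_{S_\ep}|\nabla u|^2dx+C_q\,a\int_{S_\ep\cap\partial B_a}u^2d\ell
\le C_qa^2\int_{S_\ep}|\nabla u|^2dx+C_{q,a}\sqrt\ep\int_A|\nabla u|^2dx .
\]
Fix $a$ so small that $C_qa^2\le1/\mu_6(A)$. Since $\int_Au^2dx\le\mu_6(A)^{-1}\int_A|\nabla u|^2dx$, it follows that
\[
\mu_6(\Om_\ep)^{-1}\le\mu_6(A)^{-1}+C_{q,a}\sqrt\ep .
\]
Therefore $\mu_6(\Om_\ep)>\mu_6(\Om_\ep^*)$ for small $\ep$.

\subsection{The index \texorpdfstring{$k_q+1$}{kq+1} for even \texorpdfstring{$q$}{q}}
Replace the outer boundary of $\Om^*$ by the curve $r=(\be^2-\ep^2/2)^{1/2}+\ep\cos q\theta$, which encloses the same area. Let $\mu=\mu_{q/2,1}$. By Hadamard's formula for multiple eigenvalues (see, e.g., \cite{He}), the derivatives at $\ep=0$ of the eigenvalue branches issuing from $\mu$ are the eigenvalues of the quadratic form
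\[
u\mapsto\int_{\partial B_\be}\big(|\nabla u|^2-\mu u^2\big)\cos q\theta\,d\ell
\]
on the eigenspace of $\mu$. At $u=v(r)\sin(q\theta/2)$, this form equals $\frac\pi2\be v(\be)^2\big(\frac{q^2}{4\be^2}+\mu\big)>0$. So the top eigenvalue of the cluster, whose index is $k_q+1$, exceeds $\mu$ for small $\ep>0$.

\section{Final comments and open problems}\label{sec:final}

\begin{enumerate}
\item The range $k\le q$ in Theorem \ref{thm:main} is optimal for the whole class, but our counterexamples are thin. We have not determined the optimal range for a fixed ratio $\al/\be$, in particular for simply connected domains. A much longer range appears to be tied to P\'olya's conjecture. Indeed, for a disjoint union of $q$ rotated copies of a domain $\omega$, the inequality \eqref{SW} with $\al=0$ and $k=nq+1$ turns into $|\omega|\,\mu_{n+1}(\omega)\le4\pi n$ as $q\to\infty$.
\item Does Theorem \ref{thm:star} remain true for a central hole of arbitrary shape, with $|B_\al|=|K|$? Is $k_q$ also exact for odd $q$?
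\item By Proposition \ref{prop:orbit}, the range of \eqref{SW} for a finite group never exceeds the size of its smallest orbit on the sphere. This bound is attained for the groups of the regular polygons (in the class of Theorem \ref{thm:main}), of the simplex, and of the cube. It would be interesting to find the exact range for every finite subgroup of $O(N)$.
\end{enumerate}

\appendix
\section{}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:weight}]
The function $rv'$ vanishes at $\al$ and is negative at $\rho$. It increases for $r<l$ and decreases for $r>l$. This gives $r_0$, with $r_0=\al$ if $\al\ge l$ and $r_0>l$ otherwise.

To prove \eqref{iso}, we follow the divergence argument of \cite{BBMP}. Let $\kappa=1/G-1\ge0$ and $h=\kappa'+\kappa/r$. The vector field $\kappa(r)x/r$ is of class $C^1$ in $B_\rho$, its divergence is $h$, and $h=0$ on $[0,r_0]$. For $r_0<r<\rho$, \eqref{ode} gives
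\[
h'=\frac{2v'^2}{v^3}+\frac{r^2-l^2-(1-v)}{r^2v}.
\]
On this interval $-(rv')'=(r-l^2/r)v\le r$, so $-v'\le r/2$ and $1-v\le(r^2-r_0^2)/4\le r^2-l^2$. Thus $h$ is nondecreasing, and
\[
\int_{\partial^*U}\kappa\,d\ell\ge\int_Uh\,dx\ge\int_{B_t}h\,dx=2\pi t\,\kappa(t).
\]
Adding the isoperimetric inequality $\int_{\partial^*U}d\ell\ge2\pi t$, we obtain \eqref{iso}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cube}]
The group $\Gamma$ contains all changes of an even number of signs and induces all permutations of the coordinate axes. Hence, in each monomial of an invariant polynomial, all $N$ exponents have the same parity. In degrees $1,2,3$, this leaves the forms $\sum a_ix_i^2$ and, for $N=3$, the monomial $x_1x_2x_3$. The latter changes sign under a quarter turn. So the only invariants in these degrees are the multiples of $|x|^2$. Thus $H_1,H_2,H_3$ contain no nonzero invariant, and $\Gamma$ is irreducible.

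Let $E\ne\{0\}$ be an invariant subspace of $H_2$. Averaging over the even sign changes shows that $E$ contains the diagonal part of each of its elements. The traceless diagonal forms make up the standard representation of the symmetric group, which is irreducible of dimension $N-1$. So $\dim E\ge N-1$ unless all diagonal parts vanish. In the remaining case, take $f=\sum_{i<j}a_{ij}x_ix_j\in E$ with, say, $a_{12}\ne0$. If $T$ is the quarter turn in the plane $(x_1,x_2)$, then
\[
\frac14\sum_{i=0}^3(-1)^if\circ T^i=a_{12}x_1x_2 .
\]
Hence $E$ contains all $x_ix_j$ with $i<j$, and $\dim E\ge\binom N2\ge N-1$.
\end{proof}

\end{document}
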